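\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\C}{\mathbb C}

\begin{document}
\title[Rigidity and non-rigidity for the dHYM equation]{Rigidity and Non-Rigidity for the Deformed Hermitian-Yang-Mills Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Jin proved that, on a compact K\"ahler manifold with nonnegative orthogonal bisectional curvature, a deformed Hermitian-Yang-Mills metric with $-\frac1C\omega<\sqrt{-1}F<C\omega$ has parallel curvature. We remove the bound on $F$ and characterize the compact manifolds on which the conclusion holds. On complete manifolds whose Ricci curvature is also nonnegative, we show that rigidity is governed by the bounded harmonic $(1,1)$-forms. It holds if the orthogonal bisectional curvature is at least $c(1+r)^{-2}$. For every $n\ge2$, every phase and every $\varepsilon>0$, it fails for an explicit complete metric on $\C^n$ with bisectional curvature at least $c(1+r)^{-2-\varepsilon}$.
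\end{abstract}
\maketitle

\section{Introduction}
Let $(X,\omega)$ be a connected K\"ahler manifold of complex dimension $n\ge2$. For a real $(1,1)$-form $\alpha$ with eigenvalues $\lambda_1,\dots,\lambda_n$ relative to $\omega$, put
\[
\zeta=\frac{(\omega+\sqrt{-1}\alpha)^n}{\omega^n},\qquad \Theta(\alpha)=\sum_{i=1}^n\arctan\lambda_i ,
\]
so that $\zeta=|\zeta|e^{\sqrt{-1}\Theta(\alpha)}$.

\begin{defn}
A smooth closed real $(1,1)$-form $\alpha$ is a \emph{deformed Hermitian-Yang-Mills (dHYM) form of phase} $\theta\in(-\frac{n\pi}2,\frac{n\pi}2)$ if
\begin{equation}\label{dhym}
\Theta(\alpha)\equiv\theta .
\end{equation}
It is \emph{harmonic} if $\tr\alpha=\sum\lambda_i$ is constant. A Hermitian metric on a holomorphic line bundle, with Chern curvature $F$, is a \emph{dHYM metric} if $\sqrt{-1}F$ is a dHYM form.
\end{defn}

The trivial solution of \eqref{dhym} is $c_\theta\omega$, where $c_\theta=\tan(\theta/n)$.

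The equation comes from mirror symmetry \cite{MMMS,LYZ}. In \cite{JY}, Jacob-Yau began its study on compact K\"ahler manifolds and proved uniqueness in each cohomology class. In \cite{CJY}, Collins-Jacob-Yau solved it for $\theta>\frac{(n-2)\pi}2$ in the presence of a suitable subsolution. For such phases they also proved a Liouville theorem for bounded solutions on flat $\C^n$.

\begin{defn}
The metric $\omega$ has \emph{nonnegative orthogonal bisectional curvature} if $R_{i\bar ij\bar j}\ge0$ for $i\neq j$ in every unitary frame. It has \emph{nonnegative quadratic orthogonal bisectional curvature} if, in every unitary frame,
\begin{equation}\label{qb}
\sum_{i<j}R_{i\bar ij\bar j}(a_i-a_j)^2\ge0\quad\text{for all }a\in\mathbb R^n .
\end{equation}
\end{defn}

In \cite[Theorem 1.1]{HJ}, Han-Jin proved the following rigidity theorem. If $X$ is compact with nonnegative orthogonal bisectional curvature, and a dHYM metric satisfies
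\begin{equation}\label{hj}
-\tfrac1C<\lambda_i<C\qquad(i=1,\dots,n)
\end{equation}
for some $C>0$, then its curvature is parallel. The curvature is a multiple of $\omega$ if the orthogonal bisectional curvature is positive at some point.

We determine how far this theorem depends on \eqref{hj} and on compactness. On compact manifolds, \eqref{hj} is never needed.

\begin{thm}\label{thm-compact}
For a compact K\"ahler manifold $(X,\omega)$ the following are equivalent:
\begin{enumerate}
\item every harmonic real $(1,1)$-form is parallel;
\item every dHYM form is parallel;
\item every dHYM form with all $|\lambda_i|<1$ is parallel.
\end{enumerate}
They hold under the curvature condition \eqref{qb}. If, in addition, \eqref{qb} is strict at some point for all frames and all nonconstant $a$, then the only dHYM form of phase $\theta$ is $c_\theta\omega$.
\end{thm}

The proof is short. It combines the classical Bochner formula (see \cite{HSW} and \cite[Section 2]{HJ}) with the uniqueness argument of \cite{JY}. Correa \cite{Co} used invariant representatives in a similar way on rational homogeneous varieties.

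Most of this paper concerns complete noncompact manifolds, where there is no $\partial\bar\partial$-lemma and the equation is a Bernstein problem.

\begin{defn}
A dHYM form of phase $\theta$ is \emph{admissible} if it is bounded and satisfies one of the following:
\begin{itemize}
\item[(A)] $\lambda_i\lambda_j>-1$ on $X$ for all $i,j$;
\item[(B)] $|\theta|\ge\frac{(n-2)\pi}2$.
\end{itemize}
It is \emph{uniformly admissible} if it is bounded and either $\inf_X\min_{i,j}\lambda_i\lambda_j>-1$ or (B) holds.
\end{defn}

Condition \eqref{hj} implies admissibility. When $n=2$, every bounded dHYM form is uniformly admissible. We fix $o\in X$, put $r=d(o,\cdot)$, and write $\avg_B$ for the mean value over $B$. Our main result relates \eqref{dhym} to the linear theory in both directions.

\begin{thm}\label{thm-main}
Let $(X,\omega)$ be complete and noncompact, with nonnegative Ricci curvature and nonnegative orthogonal bisectional curvature. Let $\theta\in(-\frac{n\pi}2,\frac{n\pi}2)$.
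\begin{enumerate}
\item For each uniformly admissible dHYM form $\alpha$ of phase $\theta$ there is a unique bounded harmonic form $\gamma$ with
\[
\lim_{R\to\infty}\avg_{B(o,R)}|\alpha-\gamma|^2=0 .
\]
If $\gamma$ is a multiple of $\omega$, then $\alpha=\gamma$. The same is true if $\gamma$ is parallel, {\rm(B)} holds and the bisectional curvature is nonnegative.
\item There are $t_0,C>0$, depending only on $n$ and $\theta$, with the following property. For each harmonic form $\gamma$ with $\tr\gamma=0$ and $t:=\sup|\gamma|\le t_0$, there is a dHYM form $\alpha$ of phase $\theta$ with
\[
\sup_X|\alpha-c_\theta\omega-\gamma|\le Ct^2 .
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Under the assumptions of Theorem \ref{thm-main}, $c_\theta\omega$ is the only uniformly admissible dHYM form of phase $\theta$ if and only if every bounded harmonic form is a multiple of $\omega$. If {\rm(B)} holds and the bisectional curvature is nonnegative, then every bounded dHYM form of phase $\theta$ is parallel if and only if every bounded harmonic form is parallel.
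\end{cor}

On flat $\C^n$ the last statement gives the Liouville theorem of \cite{CJY}. We also have two geometric conditions for rigidity. Recall that $X$ is \emph{parabolic} if there are compactly supported Lipschitz functions $\chi_j\to1$, locally uniformly, with $\int|\nabla\chi_j|^2\to0$. Complete manifolds of at most quadratic volume growth are parabolic.

\begin{thm}\label{thm-rigid}
Let $(X,\omega)$ be complete and noncompact with nonnegative orthogonal bisectional curvature, and let $\alpha$ be an admissible dHYM form of phase $\theta$.
\begin{enumerate}
\item If $X$ is parabolic, then $\alpha$ is parallel.
\item Suppose that the Ricci curvature is nonnegative and that the orthogonal bisectional curvature is at least $\kappa(r)$, where $\kappa>0$ is nonincreasing and $\int_1^\infty r\kappa(r)\,dr=\infty$. Then $\alpha=c_\theta\omega$.
\end{enumerate}
\end{thm}

It is natural to expect that the theorem of Han-Jin holds on every complete manifold with positive bisectional curvature. Indeed, harmonic functions of subquadratic growth on such manifolds are pluriharmonic \cite[Lemma 3.1]{NT}. The expectation is false, even for solutions arbitrarily close to the trivial one.

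\begin{thm}\label{thm-ex}
For every $n\ge2$ and $\varepsilon>0$ there is a complete K\"ahler metric $\omega$ on $\C^n$, of Euclidean volume growth, with the following properties.
\begin{enumerate}
\item Its bisectional curvature is at least $c(1+r)^{-2-\varepsilon}$ for some $c>0$.
\item It carries a nonzero bounded trace-free harmonic $(1,1)$-form.
\item For every $\theta\in(-\frac{n\pi}2,\frac{n\pi}2)$ and $\delta>0$, the trivial line bundle has a dHYM metric of phase $\theta$ which satisfies \eqref{hj} and $|\sqrt{-1}F-c_\theta\omega|<\delta$, and whose eigenvalues are not all constant.
\end{enumerate}
\end{thm}

Theorem \ref{thm-rigid}(2) applies to $\kappa=c(1+r)^{-2}$. So the decay exponent $2$ is the exact threshold for rigidity, in every dimension and at every phase.

\begin{rem}
We do not decide whether the integral condition on $\kappa$ is sharp at logarithmic order, nor whether the second statement of Corollary \ref{cor} has an analogue under (A). We also do not treat non-admissible forms on noncompact manifolds. Some restriction is to be expected there: the special Lagrangian cone of \cite{BOS}, extended trivially in the imaginary directions, is a bounded nonconstant singular solution of \eqref{dhym} on flat $\C^5$.
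\end{rem}

Section \ref{s2} contains a general Bochner identity and the proof of Theorem \ref{thm-compact}. In Section \ref{s3} we prove Theorem \ref{thm-main}, Corollary \ref{cor} and Theorem \ref{thm-rigid}. The examples are constructed in Section \ref{s4}.

\section{Rigidity on Compact Manifolds}\label{s2}
\subsection{Preliminaries}
Write $\omega=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j$ and $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$. Let $\alpha$ be a closed real $(1,1)$-form. We view it as a Hermitian matrix and compute in a unitary frame that diagonalizes it at the given point. Thus $|\alpha|^2=\sum\lambda_i^2$ and $|\nabla\alpha|^2=\sum|\alpha_{i\bar j,p}|^2$. Closedness and the Ricci identity give
\begin{equation}\label{comm}
\alpha_{i\bar j,p}=\alpha_{p\bar j,i},\qquad
\alpha_{i\bar j,p\bar p}=\alpha_{p\bar p,\bar ji}+(\lambda_j-\lambda_p)R_{i\bar jp\bar p}.
\end{equation}

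Let $\Psi$ and $G$ be smooth unitarily invariant functions of a Hermitian matrix, and put $\Psi_i=\partial\Psi/\partial\lambda_i$. For $\lambda_i\ne\lambda_j$, the quotient $(\Psi_i-\Psi_j)/(\lambda_i-\lambda_j)$ is an eigenvalue of the Hessian $D^2\Psi$. Hence
\begin{equation}\label{dd}
|\Psi_i-\Psi_j|\le|D^2\Psi|\,|\lambda_i-\lambda_j| .
\end{equation}
If $\Psi(\alpha)$ is constant, then differentiating twice gives
\begin{equation}\label{twice}
\sum_p\Psi_p\,\alpha_{p\bar p,\bar ji}=-D^2\Psi(\nabla_i\alpha,\nabla_{\bar j}\alpha).
\end{equation}
The chain rule and \eqref{comm} then yield
\begin{equation}\label{boch}
\begin{split}
\sum_p\Psi_p\,G(\alpha)_{p\bar p}={}&\sum_p(\Psi_pD^2G-G_pD^2\Psi)(\nabla_p\alpha,\nabla_{\bar p}\alpha)\\
&+\sum_{i<p}R_{i\bar ip\bar p}(\lambda_i-\lambda_p)(\Psi_pG_i-\Psi_iG_p).
\end{split}
\end{equation}
Set
\[
e(\alpha)=|\nabla\alpha|^2+\sum_{i<j}R_{i\bar ij\bar j}(\lambda_i-\lambda_j)^2 .
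\]
With $\Psi=\tr$ and $G=\frac12|\cdot|^2$ we recover the Bochner formula
\begin{equation}\label{harm}
\tfrac12\Delta|\gamma|^2=e(\gamma)\qquad\text{for harmonic }\gamma .
\end{equation}

\subsection{Proof of Theorem \ref{thm-compact}}
\begin{proof}
Assume (1), and let $\alpha$ be a dHYM form of phase $\theta$. Write $\alpha=\gamma+\ddb u$ with $\gamma$ harmonic. Since $\gamma$ is parallel, $\Theta(\gamma)$ is constant. We have
\[
a^{i\bar j}u_{i\bar j}=\theta-\Theta(\gamma),\qquad a=\int_0^1\big(I+(\gamma+t\ddb u)^2\big)^{-1}dt>0 .
\]
The right side of the equation is a constant, so it has a sign. By the strong maximum principle $u$ is constant. This proves (2), and (2) implies (3).

Assume (3), and let $\gamma$ be harmonic. Consider the map
\[
(t,u,\theta)\mapsto\Theta(t\gamma+\ddb u)-\theta\in C^{1/2}(X),
\]
where $u\in C^{2,1/2}(X)$ has mean zero. Its derivative in $(u,\theta)$ at the origin is the isomorphism $(u,\theta)\mapsto\Delta u-\theta$. By the implicit function theorem and Schauder theory, for small $t\ne0$ the class $t[\gamma]$ contains a dHYM form with all $|\lambda_i|<1$. This form is parallel, hence harmonic, hence equal to $t\gamma$. This proves (1).

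Finally, assume \eqref{qb}. Integrating \eqref{harm} shows that both terms of $e(\gamma)$ vanish for every harmonic $\gamma$, which gives (1). If \eqref{qb} is strict at a point, then the parallel form $\gamma$ is a multiple of $\omega$ there, and so everywhere.
\end{proof}

\section{Rigidity on Complete Manifolds}\label{s3}
In this section $X$ is complete and noncompact, with nonnegative orthogonal bisectional curvature. By a \emph{divergence operator} we mean $\cL=\operatorname{div}(A\nabla\,\cdot)$ with $A$ symmetric and $\Lambda^{-1}\le A\le\Lambda$. A \emph{subsolution} is a function $f$ with $\cL f\ge0$.

\subsection{Preliminaries}
Let $\alpha$ be a bounded dHYM form of phase $\theta$. Put $\eta_i=1+\lambda_i^2$, so that $\Theta_i=1/\eta_i$, and define
\[
\cL f=|\zeta|\sum_p\frac{f_{p\bar p}}{\eta_p}.
\]
Since $\operatorname{Re}(1+\sqrt{-1}\lambda_p)^{-1}=1/\eta_p$, we have
\[
(\cL f)\,\omega^n=n\,\ddb f\wedge\operatorname{Re}\big(e^{-\sqrt{-1}\theta}(\omega+\sqrt{-1}\alpha)^{n-1}\big).
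\]
The last factor is closed, so $\cL$ is a divergence operator.

In case (B) we may replace $\alpha$ by $-\alpha$ and assume $\theta\ge\frac{(n-2)\pi}2$. Then $\lambda_i+\lambda_j\ge0$ for $i\ne j$, and the set $\{\lambda:\Theta(\lambda)\ge\theta\}$ is convex; see \cite[Lemma 2.1]{Y} and \cite[Lemma 3.1]{CJY}. This set is symmetric, so the corresponding set of Hermitian matrices is convex too. As $D\Theta(\nabla\alpha)=0$, it follows that
\begin{equation}\label{conc}
\big(D^2\Theta(\nabla_i\alpha,\nabla_{\bar j}\alpha)\big)_{i,j}\le0\qquad\text{in case (B)}.
\end{equation}

In case (A), the differential inequality in the next proposition is the computation of Han-Jin \cite{HJ}.

\begin{prop}\label{prop-v}
Let $\alpha$ be admissible. There is a smooth invariant function $G$ such that $v=G(\alpha)-G(c_\theta I)$ is bounded and nonnegative, vanishes exactly where $\alpha=c_\theta\omega$, and satisfies
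\begin{equation}\label{Lv}
\cL v\ge\mu|\nabla\alpha|^2+c\sum_{i<j}R_{i\bar ij\bar j}(\lambda_i-\lambda_j)^2 .
\end{equation}
Here $c>0$ is a constant and $\mu$ is a positive function. If $\alpha$ is uniformly admissible, we can arrange $\inf\mu>0$.
\end{prop}

\begin{proof}
In case (A) take $G=\frac12\sum\log\eta_i$. Then $G_i=\lambda_i/\eta_i$, and
\begin{align*}
D^2G(\nabla_p\alpha,\nabla_{\bar p}\alpha)&=\sum_{i,j}\frac{1-\lambda_i\lambda_j}{\eta_i\eta_j}|\alpha_{i\bar j,p}|^2,\\
D^2\Theta(\nabla_p\alpha,\nabla_{\bar p}\alpha)&=-\sum_{i,j}\frac{\lambda_i+\lambda_j}{\eta_i\eta_j}|\alpha_{i\bar j,p}|^2 .
\end{align*}
Since $\alpha_{i\bar j,p}$ is symmetric in $i$ and $p$, \eqref{boch} becomes
\[
\frac{\cL v}{|\zeta|}=\sum_{i,j,p}\frac{1+\lambda_i\lambda_p}{\eta_i\eta_j\eta_p}|\alpha_{i\bar j,p}|^2+\sum_{i<p}\frac{R_{i\bar ip\bar p}(\lambda_i-\lambda_p)^2}{\eta_i\eta_p}.
\]
This gives \eqref{Lv}. Also $G=-\sum\log\cos(\arctan\lambda_i)$ is strictly convex in the angles $\arctan\lambda_i$. So $c_\theta I$ is its only minimum on $\{\Theta=\theta\}$.

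In case (B) take $G=\frac12\sum(\lambda_i+M)^2$ with $M>\sup|\alpha|$, so that $G_i>0$. By \eqref{conc}, the first sum in \eqref{boch} is at least $\sum_p|\nabla_p\alpha|^2/\eta_p$. If $i\ne p$ and $\lambda_i\ge\lambda_p$, then $\eta_i\ge\eta_p$, and so
\[
\frac{G_i}{\eta_p}-\frac{G_p}{\eta_i}\ge\frac{\lambda_i-\lambda_p}{\eta_p}.
\]
This gives \eqref{Lv}. By convexity and symmetry of $\{\Theta\ge\theta\}$, the mean $\bar\lambda$ of the eigenvalues is at least $c_\theta$. Hence $G(\alpha)\ge\frac n2(\bar\lambda+M)^2\ge G(c_\theta I)$, with equality throughout only for $\alpha=c_\theta\omega$.
\end{proof}

For the rest of this section, except in the proof of Theorem \ref{thm-rigid}(1), the Ricci curvature is nonnegative. Then $X$ has infinite volume, and volume doubling holds. Moser's estimates hold uniformly at all scales \cite{SC1,SC2}: if $\cL$ is a divergence operator and $f\ge0$ on $B(x,2\rho)$, then, with $C=C(n,\Lambda)$,
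\begin{align}
\sup_{B(x,\rho)}f&\le C\avg_{B(x,2\rho)}f&&\text{if }\cL f\ge0,\label{M}\\
\avg_{B(x,\rho)}f&\le C\inf_{B(x,\rho)}f&&\text{if }\cL f\le0.\label{H}
\end{align}
By \eqref{harm}, \eqref{M} applies to $|\gamma|^2$ for every harmonic form $\gamma$.

We need two more estimates. First, if $u\in W_0^{1,2}(B(x,\rho))$, then
\begin{equation}\label{D}
\|u\|_{L^p}\le C\rho^2\|\Delta u\|_{L^p},\qquad p=1,2,\infty .
\end{equation}
For $p=\infty$, choose $y$ with $d(x,y)=2\rho$. By Laplacian comparison, the function $\phi=C\rho^{2n+2}(\rho^{-2n}-d(y,\cdot)^{-2n})$ satisfies $0\le\phi\le C\rho^2$ and $\Delta\phi\le-1$ weakly on $B(x,\rho)$, so it is a barrier. The other two cases follow by duality and interpolation.

Second, for smooth real $u$,
\begin{equation}\label{Cac}
\avg_{B(x,\rho)}|\ddb u|^2\le C\avg_{B(x,2\rho)}\big((\Delta u)^2+\rho^{-4}u^2\big).
\end{equation}
To see this, multiply the identity
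\begin{equation}\label{sig2}
n(n-1)(\ddb u)^2\wedge\omega^{n-2}=\big((\Delta u)^2-|\ddb u|^2\big)\omega^n
\end{equation}
by the square of a cutoff function $\chi$ and integrate by parts. This gives
\[
\int\chi^2|\ddb u|^2\le2\int\chi^2(\Delta u)^2+C\int|\nabla\chi|^2|\nabla u|^2 ,
\]
and the usual Caccioppoli inequality bounds the last term.

\subsection{Approximation by harmonic forms}
Fix a center $x$. For $k\in\mathbb Z$ put $B_k=B(x,8^k)$ and
\[
\delta_k(f)=\inf_{a\in\mathbb R}\avg_{B_k}|f-a| .
\]
The next two lemmas adapt the telescoping argument and Campanato's iteration from elliptic regularity theory.

\begin{lem}\label{lem-osc}
If $f$ is a bounded subsolution of a divergence operator on $B_{K+1}$, then $\sum_{k\le K}\delta_k(f)\le C\osc_{B_{K+1}}f$.
\end{lem}

\begin{proof}
Let $m_k=\sup_{B_k}f$. Applying \eqref{H} to $m_{k+1}-f$ gives
\begin{equation}\label{tele}
\avg_{B_k}(m_{k+1}-f)\le C(m_{k+1}-m_k).
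\end{equation}
Now sum over $k$.
\end{proof}

\begin{lem}\label{lem-app}
Let $\beta$ be a smooth closed real $(1,1)$-form on $B_{K+1}$ with $|\tr\beta|\le\sigma$, and put $\delta_k=\delta_k(\tr\beta)$. There are harmonic forms $\gamma_k$ on $B_k$, $k\le K$, such that
\begin{equation}\label{app}
\avg_{B_{k-1}}|\beta-\gamma_k|^2\le C\sigma\delta_k,\qquad
\sup_{B_{k-1}}|\gamma_{k+1}-\gamma_k|\le C\delta_{k+1}\quad(k<K).
\end{equation}
Suppose moreover that $\beta$ is defined on $X$, that $\tr\beta$ and $\avg_{B_k}|\beta|^2$ $(k\ge0)$ are bounded, and that $\sum_{k\ge0}\delta_k<\infty$. Then there is a unique bounded harmonic form $\gamma$ with $\avg_{B_k}|\beta-\gamma|^2\to0$ as $k\to\infty$.
\end{lem}

\begin{proof}
Let $a_k\in[-\sigma,\sigma]$ attain the infimum defining $\delta_k$. By volume doubling, $\delta_k+|a_k-a_{k+1}|\le C\delta_{k+1}$. Solve $\Delta u_k=\tr\beta-a_k$ with $u_k\in W^{1,2}_0(B_k)$, and put
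\[
\gamma_k=\beta-\ddb u_k .
\]
This form is harmonic. The first inequality in \eqref{app} follows from \eqref{Cac} and \eqref{D} with $p=2$.

Let $\rho=8^k$ and $u=u_k-u_{k+1}$. On $B_k$ we have $\Delta u=a_{k+1}-a_k$, and \eqref{D} with $p=1$ gives $\avg_{B_k}|u|\le C\rho^2\delta_{k+1}$. By \eqref{D} with $p=\infty$, $u$ differs from a harmonic function by at most $C\rho^2\delta_{k+1}$. So \eqref{M} gives $|u|\le C\rho^2\delta_{k+1}$ on $B(x,\rho/2)$. Then \eqref{Cac} gives
\[
\avg_{B(x,\rho/4)}|\ddb u|^2\le C\delta_{k+1}^2 .
\]
Since $\ddb u=\gamma_{k+1}-\gamma_k$ is harmonic, \eqref{M} yields the second inequality.

Under the additional assumptions, $\gamma_k$ converges locally uniformly to a form $\gamma$, and $\sup_{B_{k-1}}|\gamma-\gamma_k|\le C\sum_{j>k}\delta_j$. The limit is closed and has constant trace, so it is smooth and harmonic. By \eqref{app}, $\avg_{B_k}|\beta-\gamma|^2\to0$. Boundedness and uniqueness follow from \eqref{M}.
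\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
\begin{proof}[Proof of part (1)]
Proposition \ref{prop-v} gives $\cL v\ge c\,e(\alpha)$. Formula \eqref{boch} with $G=\tr$, together with \eqref{dd}, gives $|\cL\tr\alpha|\le Ce(\alpha)$. So for large $C$, both $\tr\alpha+Cv$ and $Cv$ are bounded subsolutions. By Lemma \ref{lem-osc}, $\sum_k\delta_k(\tr\alpha)<\infty$, and Lemma \ref{lem-app} produces $\gamma$.

If $\gamma$ is parallel, then $\Theta(\gamma)$ is constant. It equals $\theta$, because $\avg_{B_k}|\alpha-\gamma|\to0$. In particular, if $\gamma$ is a multiple of $\omega$, then $\gamma=c_\theta\omega$ and $\avg_{B_k}v\to0$. By \eqref{M}, $v\equiv0$, that is, $\alpha=\gamma$.

Now suppose that $\gamma$ is parallel, $\theta\ge\frac{(n-2)\pi}2$ and the bisectional curvature is nonnegative. Put
\[
P=(I+\gamma^2)^{-1},\qquad f=\tr\big(P(\alpha-\gamma)\big)=D\Theta|_\gamma(\alpha-\gamma).
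\]
Convexity of $\{\Theta\ge\theta\}$ gives $f\ge0$. Locally $X$ is a K\"ahler product along the eigenbundles of $\gamma$, and $P$ is a positive constant on each factor. Hence the numbers $R^P_{jp}=R(Pe_j,\bar e_j,e_p,\bar e_p)$ are nonnegative and symmetric in $j$ and $p$. Contract the second identity of \eqref{comm} with $P$, and use \eqref{twice} and \eqref{conc}. We obtain
\[
\frac{\cL f}{|\zeta|}\ge\sum_{j,p}R^P_{jp}\frac{\lambda_j-\lambda_p}{\eta_p}
=\sum_{j<p}R^P_{jp}\frac{(\lambda_j-\lambda_p)^2(\lambda_j+\lambda_p)}{\eta_j\eta_p}\ge0 .
\]
Since $\avg_{B_k}f\to0$, \eqref{M} gives $f\equiv0$.

Thus $\alpha-\gamma$ is harmonic for the K\"ahler metric $\tilde g=g(P^{-1}\cdot,\cdot)$. This metric is uniformly equivalent to $g$. It has nonnegative bisectional curvature, because locally it only rescales the factors. Applying \eqref{harm} and \eqref{M} on $(X,\tilde g)$ gives $\alpha=\gamma$.
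\end{proof}

\begin{proof}[Proof of part (2)]
All constants $C$ below depend only on $n$ and $\theta$. The function
\[
N_0(A)=\tr A-(1+c_\theta^2)\big(\Theta(c_\theta I+A)-\theta\big)
\]
vanishes to second order at $A=0$. Let $\chi$ be a cutoff function equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$. For a small $\delta=\delta(n,\theta)$, to be fixed in Steps 1--3, put
\[
N(A)=\chi(|A|^2/\delta^2)N_0(A),\qquad\Psi=\tr-N .
\]
Then $N$ is supported in $\{|A|\le2\delta\}$, and
\[
|N(A)|\le C|A|^2,\qquad|DN|\le C\delta,\qquad|D^2N|\le C .
\]
For $|A|\le\delta$, the equation $\Psi(A)=0$ is equivalent to $\Theta(c_\theta I+A)=\theta$.

\emph{Step 1: a weak solution on a large ball.}
By \eqref{sig2}, $\|\ddb u\|_{L^2}=\|\Delta u\|_{L^2}$ for $u\in C_c^\infty(X)$. The space $\Delta C_c^\infty(X)$ is dense in $L^2(X)$, since $L^2$ harmonic functions vanish by \eqref{M}. So $\Delta u\mapsto\ddb u$ extends to an isometry $T$ from $L^2(X)$ into the closed real $(1,1)$-forms of class $L^2$, and $\tr Tf=f$.

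Fix $R>0$ and let $\Omega=B(o,2R)$. For small $\delta$, the map $f\mapsto\mathbf 1_\Omega N(\gamma+Tf)$ is $\frac12$-Lipschitz on $L^2(X)$. Its fixed point satisfies $\|f\|_{L^2}\le2\|N(\gamma)\|_{L^2(\Omega)}$. Thus $\beta=\gamma+Tf$ is closed, and
\begin{equation}\label{L2}
\Psi(\beta)=0\ \text{ on }\Omega,\qquad\avg_\Omega|\beta-\gamma|^2\le Ct^4 .
\end{equation}

\emph{Step 2: regularity.}
On a small normal coordinate ball in $\Omega$, write $\beta=\ddb u$. Then $\Delta u=N(\ddb u)$ is bounded, so $u\in W^{2,p}_{\rm loc}$ for every finite $p$. Take $p=2n+1$. The difference quotients of $u$ solve linear equations whose right sides are bounded in $L^p_{\rm loc}$ and whose coefficients are $C\delta$-close to the identity. For small $\delta$, the Calder\'on-Zygmund estimate gives $u\in W^{3,p}_{\rm loc}\subset C^{2,1/p}_{\rm loc}$. By Schauder theory, $\beta$ is smooth in $\Omega$.

\emph{Step 3: a uniform bound.}
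Let $\Psi^{p\bar q}=D\Psi(\beta)$ and consider the divergence operator $\cL f=\operatorname{Re}\nabla_{\bar q}(\Psi^{p\bar q}f_p)$. It satisfies
\[
\Big|\cL f-\sum_p\Psi_pf_{p\bar p}\Big|\le C|D^2N(\beta)|\,|\nabla\beta|\,|\nabla f| .
\]
Apply \eqref{boch} to $v=\frac12|\beta|^2$. We have $\Psi_p=1+O(\delta)$ and $|\beta|\,|D^2N(\beta)|\le C\delta$. By \eqref{dd},
\[
\Psi_p\lambda_i-\Psi_i\lambda_p=\Psi_p(\lambda_i-\lambda_p)+\lambda_p(\Psi_p-\Psi_i)=(1+O(\delta))(\lambda_i-\lambda_p).
\]
Hence $\cL v\ge(1-C\delta)e(\beta)$. In the same way, \eqref{boch} with $G=\tr$ bounds $\cL\tr\beta$. Fixing $\delta$ small, we get
\begin{equation}\label{sub}
\cL v\ge\tfrac12e(\beta),\qquad|\cL\tr\beta|\le Ce(\beta)\qquad\text{on }\Omega .
\end{equation}
Take $t_0\le1$. Then \eqref{M} and \eqref{L2} give $|\beta|\le Ct$ on $B(o,R)$, and so $|\tr\beta|=|N(\beta)|\le Ct^2$ there.

\emph{Step 4: comparison with $\gamma$ at all scales.}
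Center the balls $B_k$ at a point $x\in B(o,R/2)$, and let $K$ be the largest integer with $8^{K+1}\le R/2$. By \eqref{sub}, $\tr\beta$ is a difference of two subsolutions, each bounded by $Ct^2$ on $B_{K+1}$. Lemma \ref{lem-osc} gives
\[
\sum_{k\le K}\delta_k(\tr\beta)\le Ct^2 .
\]
Apply Lemma \ref{lem-app} with $\sigma=Ct^2$. By \eqref{app}, \eqref{L2} and volume doubling, $\avg_{B_{K-1}}|\gamma_K-\gamma|^2\le Ct^4$. So \eqref{M} gives $|\gamma_K-\gamma|\le Ct^2$ on $B_{K-2}$. Summing the second inequality of \eqref{app} and then using the first, we find
\[
\avg_{B_{k-1}}|\beta-\gamma|^2\le Ct^4\qquad\text{for all }k<K .
\]
Letting $k\to-\infty$ gives $|\beta-\gamma|(x)\le Ct^2$.

Finally let $R\to\infty$. The forms $\beta$ are uniformly bounded on each compact set, so the interior estimates of Step 2 are uniform there. A subsequence converges smoothly to a closed form $\beta$ on $X$ with $\Psi(\beta)=0$ and $|\beta-\gamma|\le Ct^2$. If $t_0$ is small, then $|\beta|\le\delta$, and $\alpha=c_\theta\omega+\beta$ is the required form.
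\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Both ``if'' statements follow from part (1). Conversely, let $\gamma$ be bounded and harmonic. After subtracting a multiple of $\omega$, we may assume that it is trace-free. Applying part (2) to $t\gamma$ gives dHYM forms $\alpha_t$ of phase $\theta$ such that $(\alpha_t-c_\theta\omega)/t\to\gamma$ uniformly as $t\to0$. For small $t$ they are uniformly admissible. If they all equal $c_\theta\omega$, then $\gamma=0$. If they are all parallel, then so is $\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-rigid}}
\begin{proof}
Let $v$ be as in Proposition \ref{prop-v}.

(1) Testing $\cL v\ge0$ against $\chi_j^2v$ gives
\[
\int\chi_j^2|\nabla v|^2\le C\int v^2|\nabla\chi_j|^2\to0 .
\]
So $v$ is constant, and \eqref{Lv} gives $\nabla\alpha=0$.

(2) Suppose that $m=\sup v>0$. The eigenvalues of $\alpha$ lie in a compact set, and $v$ vanishes wherever they all agree. Hence $\sum_{i<j}(\lambda_i-\lambda_j)^2$ has a positive lower bound on $\{v\ge m/2\}$. By \eqref{Lv}, $\cL v\ge c\kappa(r)$ on this set.

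Center the balls $B_k$ at $o$, and put
\[
m_k=\sup_{B_k}v,\qquad\rho_k=m_{k+1}-m_k,\qquad U=m_{k+1}-v .
\]
By \eqref{tele}, $U\le C\rho_k$ on a set $E\subset B_k$ containing at least half of the volume of $B_k$. For large $k$ we have $v\ge m/2$ on $E$, since $m_k\to m$.

Let $\chi$ be supported in $B_{k+1}$, equal to $1$ on $B_k$, with $|\nabla\chi|\le8^{-k}$. For $\epsilon>0$, integration by parts and the Cauchy-Schwarz inequality give
\[
\frac{c\,\kappa(8^k)\operatorname{Vol}(E)}{C\rho_k+\epsilon}\le\int\frac{\chi^2\cL v}{U+\epsilon}\le C\int|\nabla\chi|^2\le C8^{-2k}\operatorname{Vol}(B_k).
\]
Thus $8^{2k}\kappa(8^k)\le C\rho_k$ for large $k$. Since $\sum\rho_k\le m$ and $\kappa$ is nonincreasing, $\int_1^\infty r\kappa(r)\,dr<\infty$. This is a contradiction, so $v\equiv0$.
\end{proof}

\begin{rem}
Boundedness cannot be dropped in (1). On the flat product of $\C$ with an elliptic curve, the closed form $\sqrt{-1}(z\,dz\wedge d\bar w+\bar z\,dw\wedge d\bar z)$ has eigenvalues $\pm|z|$. So it is a non-parallel dHYM form of phase $0$.
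\end{rem}

\section{Non-Rigid Examples with Positive Bisectional Curvature}\label{s4}
In this section we prove Theorem \ref{thm-ex}. We construct a positively curved metric which is close at infinity to a product of flat cones. The difference of the K\"ahler forms of two factors then gives rise to a bounded harmonic form. We use the moment coordinates of Guillemin and Abreu \cite{Gu,Ab}. The metric was suggested by the symplectic cut \cite{Le}, but the computations below are direct.

\subsection{The metric}
Fix $0<b<1/n$. From now on, constants depend on $n$ and $b$. For $z\in\C^n$ define $\tau$, $s_i$ and $x_i$ by
\begin{equation}\label{def}
s_i=\tfrac12\Big(\tau+\sqrt{\tau^2+4|z_i|^2}\Big),\qquad\tau=(s_1\cdots s_n)^b,\qquad x_i=s_i-\tau .
\end{equation}
For fixed $z$ we have $0<\partial\log s_i/\partial\log\tau\le1$. Since $nb<1$, \eqref{def} has a unique positive solution $\tau$, which is smooth in $z$ and satisfies $\tau\ge1$. Note that $x_i\ge0$ and $|z_i|^2=x_is_i$.

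In the same way, the equation $\tau=\prod(x_i+\tau)^b$ determines $\tau$ as a smooth function of $x\in[0,\infty)^n$. Therefore $w_i=z_i/\sqrt{s_i}$ defines a diffeomorphism of $\C^n$, with $|w_i|^2=x_i$. We set
\[
\omega=\ddb\Phi,\qquad\Phi=\sum_i(x_i+s_i)-\frac\tau b .
\]

On $(\C^*)^n$ write $z_i=e^{y_i/2+\sqrt{-1}\varphi_i}$, so that $y_i=\log x_i+\log s_i$. Then
\[
d\Phi=\sum dx_i+\sum(s_i-\tau)\,d\log s_i=\sum x_i\,dy_i .
\]
So in the coordinates $\log z_i$, the matrix of $\omega$ is $H=D_y^2\Phi=\partial x/\partial y$. Let $E$ be the matrix with all entries $1$, and put
\[
H_1=\diag(x_i),\qquad H_2=\diag(s_i)-b\tau E=H_1+\tau(I-bE)>H_1 .
\]
Then $dx=H_2\,d\log s$. Hence
\begin{equation}\label{par}
H^{-1}=H_1^{-1}+H_2^{-1},\qquad\tfrac12H_1\le H\le H_1 .
\end{equation}
It follows that $\omega\ge\frac12\sum\sqrt{-1}\,dz_i\wedge d\bar z_i/s_i$, by continuity on all of $\C^n$. So $\omega$ is a K\"ahler metric.

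Up to a constant factor, the Riemannian metric is
\[
\tfrac14\sum(H^{-1})_{ij}dx_idx_j+\sum H_{ij}d\varphi_id\varphi_j .
\]
With $H_1$ in place of $H$, this expression is $\sum|dw_i|^2$. By \eqref{par}, $\omega$ is uniformly equivalent to the Euclidean metric in $w$. It is therefore complete, with Euclidean volume growth. Its volume form is a constant multiple of $dx\,d\varphi$.

Let $S=\max s_i$ and let $o$ be the origin. We have $S^b\tau^{(n-1)b}\le\tau\le S^{nb}$ and $S=\max x_i+\tau$. Hence
\begin{equation}\label{S}
C^{-1}(1+r)^2\le S\le C(1+r)^2,\qquad\tau\ge S^a,\quad\text{where }a=\frac b{1-(n-1)b}.
\end{equation}

Finally put $d_i=x_i+s_i$ and $W=H_1+H_2=\diag(d_i)-b\tau E$. The inverse of $W$ has entries
\begin{equation}\label{W}
W^{pq}=\frac{\delta_{pq}}{d_p}+\frac{b\tau}{1-b\sum_j\tau/d_j}\cdot\frac1{d_pd_q}\ \ge\ \frac{b\tau}{4S^2}.
\end{equation}

\subsection{The curvature}
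\begin{prop}\label{prop-curv}
For all $(1,0)$-vectors $U$ and $V$,
\[
R(U,\bar U,V,\bar V)\ge c\,S^{-1}(\tau/S)^5|U|^2|V|^2 .
\]
\end{prop}

\begin{proof}
By continuity it suffices to work on $(\C^*)^n$, in the coordinates $\log z_i$. Since $\partial_{y_j}=\sum_pH_{jp}\partial_{x_p}$,
\[
R_{i\bar jk\bar l}=-\Phi_{ijkl}+\sum_{p,q}(H^{-1})_{pq}\Phi_{ikp}\Phi_{jlq}=-\sum_{p,q}H_{jp}H_{lq}\,\partial_{x_p}\partial_{x_q}H_{ik},
\]
where the subscripts on $\Phi$ denote $y$-derivatives. At the given point put $\xi=HU$ and $\nu=HV$. Let $D_\xi=\sum\xi_p\partial_{x_p}$, with constant coefficients, and write $\tau_\xi=D_\xi\tau$. Then
\begin{equation}\label{R1}
R(U,\bar U,V,\bar V)=-U^T(D_{\bar\xi}D_{\bar\nu}H)V .
\end{equation}

Let $P=H_1^{-1}H$ and $Q=H_2^{-1}H$, so that $P+Q=I$. Put $B_\xi=(D_\xi H_1)P-(D_\xi H_2)Q$. Differentiating \eqref{par} and the identity $H_1P=H_2Q$ gives
\[
D_\xi H=P^T(D_\xi H_1)P+Q^T(D_\xi H_2)Q,\qquad D_\xi P=-D_\xi Q=-W^{-1}B_\xi .
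\]
Since $H_1$ is linear in $x$ and $H_2=H_1+\tau(I-bE)$, we obtain
\begin{equation}\label{R2}
D_\xi D_\nu H=\tau_{\xi\nu}\,Q^T(I-bE)Q-B_\xi^TW^{-1}B_\nu-B_\nu^TW^{-1}B_\xi .
\end{equation}

We evaluate these terms using
\[
(PU)_p=\frac{\xi_p}{x_p},\qquad(QU)_p=D_\xi\log s_p=\frac{\xi_p+\tau_\xi}{s_p},\qquad b\sum_p(QU)_p=\frac{\tau_\xi}\tau .
\]
Differentiating $\log\tau=b\sum\log s_p$ twice gives
\[
\Big(1-b\sum_p\frac\tau{s_p}\Big)\tau_{\xi\nu}=-b\tau\,m,\qquad\text{where }m=(QU)^T(I-bE)QV .
\]
So the first term of \eqref{R2} contributes $b\tau|m|^2/(1-b\sum\tau/s_p)\ge0$ to \eqref{R1}. Next, because $s_p=x_p+\tau$,
\[
(B_\nu U)_p=\frac{\xi_p\nu_p}{x_p}-\frac{(\xi_p+\tau_\xi)(\nu_p+\tau_\nu)}{s_p}+\frac{\tau_\xi\tau_\nu}\tau=\ell_p(\xi)\ell_p(\nu),
\]
where
\[
\ell_p(\xi)=\sqrt{\frac{x_p\tau}{s_p}}\Big(\frac{\xi_p}{x_p}-\frac{\tau_\xi}\tau\Big).
\]
The same formula holds with $\nu$ replaced by any vector, and with $(U,\xi)$ replaced by $(V,\nu)$. So the last two terms of \eqref{R2} contribute to \eqref{R1}
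\begin{multline*}
\sum_{p,q}W^{pq}\Big(|\ell_p(\xi)|^2|\ell_q(\nu)|^2+\ell_p(\xi)\overline{\ell_p(\nu)}\,\ell_q(\nu)\overline{\ell_q(\xi)}\Big)\\
=\frac12\sum_{p,q}W^{pq}\big|\ell_p(\xi)\ell_q(\nu)+\ell_q(\xi)\ell_p(\nu)\big|^2 .
\end{multline*}
For vectors $X,Y\in\C^n$ one has $\frac12\sum|X_pY_q+X_qY_p|^2=|X|^2|Y|^2+|\langle X,Y\rangle|^2$. With \eqref{W}, this gives
\begin{equation}\label{R3}
R(U,\bar U,V,\bar V)\ge\frac{b\tau}{4S^2}\sum_p|\ell_p(\xi)|^2\sum_q|\ell_q(\nu)|^2 .
\end{equation}

It remains to compare $\sum|\ell_p(\xi)|^2$ with $|U|^2$. Put $t=\tau_\xi/\tau$ and $\mu_p=\xi_p/x_p-t$. The identity $t=b\sum(\xi_p+\tau_\xi)/s_p$ reads
\[
(1-nb)t=b\sum_p\frac{x_p\mu_p}{s_p}.
\]
Since $x_p/s_p^2\le1/\tau$, we get $|t|^2\le C\tau^{-1}\sum x_p|\mu_p|^2$. By \eqref{par},
\[
|U|^2=\bar\xi^TH^{-1}\xi\le2\sum x_p|\mu_p+t|^2\le C\frac S\tau\sum x_p|\mu_p|^2\le C\frac{S^2}{\tau^2}\sum|\ell_p(\xi)|^2 .
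\]
Inserting this bound, and the corresponding one for $V$, into \eqref{R3} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm-ex}}
\begin{proof}
(1) By Proposition \ref{prop-curv} and \eqref{S}, the bisectional curvature is at least $c(1+r)^{-2-10(1-a)}$. Since $a\to1$ as $b\to1/n$, we can choose $b$ with $10(1-a)\le\varepsilon$. In particular, the results of Section \ref{s3} apply to $(\C^n,\omega)$.

(2) We have $H=H_1-H_1W^{-1}H_1$ and $x_i/d_i=\frac12(1-\tau/d_i)$. By \eqref{W}, therefore,
\[
H_{ij}-\tfrac12x_i\delta_{ij}=\tau\,f_{ij}(\tau/d_1,\dots,\tau/d_n)
\]
for functions $f_{ij}$ which are smooth on $[0,1]^n$. Moreover,
\[
\partial_{x_k}\log\tau=\frac{b/s_k}{1-b\sum_p\tau/s_p}\le\frac C{s_k},\qquad
|\partial_{x_k}\log d_j|=\frac{2\delta_{jk}+\partial_{x_k}\tau}{d_j}\le\frac C{s_k}.
\]
With $\psi=\sum_k\tau/s_k\le n$, it follows that
\begin{equation}\label{dH}
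\partial_{x_k}H_{ij}=\tfrac12\delta_{ij}\delta_{ik}+O(\psi).
\end{equation}

Consider the smooth closed form $\beta=\ddb(x_1-x_2)$. Since $\partial x_j/\partial y_i=H_{ij}$, the matrix $\beta H^{-1}$ has $(i,k)$ entry $\partial_{x_k}(H_{i1}-H_{i2})$. By \eqref{dH}, its trace is $O(\psi)$ and its $(1,1)$ entry is $\frac12+O(\psi)$. Because $H$ is uniformly equivalent to the diagonal matrix $H_1$, the diagonal entries of $\beta H^{-1}$ are bounded by $C|\beta|$. Thus
\begin{equation}\label{beta}
|\tr\beta|\le C\psi,\qquad|\beta|\ge c-C\psi .
\end{equation}

For $R\ge1$, the ball $B(o,R)$ lies in a set $\{x\in[0,CR^2]^n\}$ of comparable volume. On that set, $\tau/s_k\le CR^{2(n-1)b}x_k^{b-1}$. Integrating in $x$ gives
\begin{equation}\label{psi}
\avg_{B(o,R)}\psi\le CR^{-2(1-nb)} .
\end{equation}
So $\tr\beta$ is bounded and $\sum_{k\ge0}\delta_k(\tr\beta)<\infty$. Also $|x_1-x_2|\le C(1+r)^2$, so \eqref{Cac} shows that $\avg_{B(o,R)}|\beta|^2$ is bounded for $R\ge1$.

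Lemma \ref{lem-app} now gives a bounded harmonic form $\gamma$ with $\avg_{B(o,R)}|\beta-\gamma|^2\to0$. By \eqref{beta} and \eqref{psi}, the constant $\tr\gamma$ is zero and $\gamma\not\equiv0$.

(3) Apply Theorem \ref{thm-main}(2) to $t\gamma$ for small $t>0$. We obtain a dHYM form $\alpha\ne c_\theta\omega$ of phase $\theta$, as close to $c_\theta\omega$ as we wish. Every real number lies in some interval $(-\frac1C,C)$, so $\alpha$ satisfies \eqref{hj} when $t$ is small.

If the eigenvalues of $\alpha$ were constant, the function $v$ of Proposition \ref{prop-v} would be constant. Then \eqref{Lv} and the positivity of the curvature would force $\alpha=c_\theta\omega$, which is false. Finally, $\alpha=\ddb u$ for a smooth real function $u$ on $\C^n$. So $\alpha=\sqrt{-1}F$ for the metric $e^{-u}$ on the trivial line bundle.
\end{proof}

\begin{rem}
The proof of Theorem \ref{thm-main}(2) uses only that $\Theta$ is smooth and unitarily invariant near a scalar matrix, with nonzero derivative there. So it also applies to $\det A$ and to $\tr A^{-1}$ near $A=I$. Hence the manifolds of Theorem \ref{thm-ex} carry K\"ahler forms $\omega'\ne\omega$, uniformly as close to $\omega$ as we wish, with $\omega'^n=\omega^n$. They likewise carry such forms solving the $J$-equation $\tr_{\omega'}\omega=n$. None of these forms is parallel. Thus the Liouville theorem of Riebesehl-Schulz \cite{RS} for the complex Monge-Amp\`ere equation on flat $\C^n$, and the rigidity theorem for the $J$-equation in \cite{HJ}, do not extend to complete manifolds with positive bisectional curvature.
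\end{rem}

\begin{thebibliography}{99}
\bibitem{Ab} M. Abreu, \emph{K\"ahler geometry of toric varieties and extremal metrics}, Internat. J. Math. 9 (1998), 641--651.
\bibitem{BOS} A. Bhattacharya, G. Orriols and A. Skorobogatova, \emph{Sharp partial regularity of Hamiltonian stationary and special Lagrangian graphs}, arXiv:2608.27324.
\bibitem{CJY} T. C. Collins, A. Jacob and S.-T. Yau, \emph{$(1,1)$ forms with specified Lagrangian phase: a priori estimates and algebraic obstructions}, Camb. J. Math. 8 (2020), 407--452; arXiv:1508.01934.
\bibitem{Co} E. M. Correa, \emph{Deformed Hermitian Yang-Mills equation on rational homogeneous varieties}, arXiv:2304.02105.
\bibitem{Gu} V. Guillemin, \emph{Kaehler structures on toric varieties}, J. Differential Geom. 40 (1994), 285--309.
\bibitem{HJ} X. Han and X. Jin, \emph{A rigid theorem for deformed Hermitian-Yang-Mills equation}, arXiv:1909.08871.
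\bibitem{HSW} A. Howard, B. Smyth and H. Wu, \emph{On compact K\"ahler manifolds of nonnegative bisectional curvature, I}, Acta Math. 147 (1981), 51--56.
\bibitem{JY} A. Jacob and S.-T. Yau, \emph{A special Lagrangian type equation for holomorphic line bundles}, Math. Ann. 369 (2017), 869--898.
\bibitem{Le} E. Lerman, \emph{Symplectic cuts}, Math. Res. Lett. 2 (1995), 247--258.
\bibitem{LYZ} N. C. Leung, S.-T. Yau and E. Zaslow, \emph{From special Lagrangian to Hermitian-Yang-Mills via Fourier-Mukai transform}, Adv. Theor. Math. Phys. 4 (2000), 1319--1341.
\bibitem{MMMS} M. Mari\~no, R. Minasian, G. Moore and A. Strominger, \emph{Nonlinear instantons from supersymmetric $p$-branes}, J. High Energy Phys. (2000), no. 1, 005.
\bibitem{NT} L. Ni and L.-F. Tam, \emph{Liouville properties of plurisubharmonic functions}, arXiv:math/0212364.
\bibitem{RS} D. Riebesehl and F. Schulz, \emph{A priori estimates and a Liouville theorem for complex Monge-Amp\`ere equations}, Math. Z. 186 (1984), 57--66.
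\bibitem{SC1} L. Saloff-Coste, \emph{Uniformly elliptic operators on Riemannian manifolds}, J. Differential Geom. 36 (1992), 417--450.
\bibitem{SC2} L. Saloff-Coste, \emph{Aspects of Sobolev-type inequalities}, London Math. Soc. Lecture Note Ser. 289, Cambridge University Press, 2002.
\bibitem{Y} Y. Yuan, \emph{Global solutions to special Lagrangian equations}, Proc. Amer. Math. Soc. 134 (2006), 1355--1358.
\end{thebibliography}

\end{document}
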